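# The jet algebra of a rationally connected variety

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

§0. Recollections and notation

§1. Trees

§2. Derivative along a bubble

§3. Transport

§4. Local functions are jet differentials

§5. Fano varieties

§6. First cohomology of the jet algebra

References

## Introduction

This paper recovers the commutative part of the algebra of chiral differential operators from the rational curves on a variety, and uses the result to compute cohomology.

**I.0.** Let $X$ be a smooth complex projective variety. Gorbounov, Malikov and Schechtman [GMS] showed that a sheaf $\mathcal D$ of chiral differential operators exists on $X$ exactly when $ch_2(T_X)$ vanishes. The vertex subalgebra of $\mathcal D$ generated by $\mathcal O_X$ is the *jet algebra* $J=\oplus_{m\ge0}J_m$. It makes sense on every $X$: it is the sheaf of functions on the space of formal arcs. By the Poincaré–Birkhoff–Witt theorem of [GMS], $\mathcal D$ is built, up to extensions, from $J$ and its graded dual.

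The sheaf $\mathcal D$ sees only loops infinitesimally close to constant ones, cf. [KV]. The full sigma model should also involve *instantons*, that is, rational curves [W]. Yagi [Y, §5] asked for a sheaf on the whole moduli space of instantons which reduces to $\mathcal D$ along the constant maps. He also asked whether the resulting algebra vanishes for every Fano variety. This would give the Kähler case of the Höhn–Stolz conjecture on the Witten genus [St].

A prior question is whether the spaces of instantons carry the right functions. A jet differential at $x\in X$ defines a function on the parametrized rational curves through $x$, and this function does not notice bubbles forming far from the origin. Could there be other functions with this property? There might be too few rational curves to exclude them. We show that there are none when $X$ is rationally connected.

**I.1.** Let $\mathcal M_x$ be the manifold of free maps $f:\mathbb P^1\to X$, of all degrees, with $f(0)=x$. The constant map is included. A holomorphic function $F$ on $\mathcal M_x$ has *weight* $m$ if $F(f(\mu t))=\mu^mF(f(t))$ for $\mu\in\mathbb C^*$. We call $F$ **local** if it satisfies two conditions.

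(L1) If maps $f_\nu$ of bounded degree converge uniformly near $t=0$, then the sequence $F(f_\nu)$ is bounded.

(L2) If the graphs of the $f_\nu$ converge to the graph of a free map $f$ with one free bubble attached over a point $w\neq0$, then $F(f_\nu)\to F(f)$.

Neither condition asks for any uniformity in the degree.

**Theorem I.1.** *Let $X$ be rationally connected. For every $x\in X$ and $m\ge0$, evaluation on jets is an isomorphism from the fibre $J_{m,x}$ onto the space of local functions of weight $m$ on $\mathcal M_x$. Conversely, if this holds for all $x$, then $X$ is rationally connected.*

This is proved in §4.

**I.2.** The *pseudoindex* of a Fano variety is the least anticanonical degree of a rational curve on it. When it is at least $3$, the growth condition can be dropped.

**Theorem I.2.** *Let $X$ be a Fano variety of pseudoindex at least $3$, and let $x$ be a very general point. Every holomorphic function of weight $m$ on $\mathcal M_x$ which satisfies* (L2) *belongs to $J_{m,x}$.*

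See 5.3.

**I.3.** Our application is a Kodaira vanishing theorem in degree one for the arc space.

**Theorem I.3.** *Let $X$ be a Fano variety of pseudoindex at least $3$, and let $m\ge1$.*

(a) *If $A^{-1}$ is an ample line bundle, then $H^1(X,A\otimes J_m)=0$.*

(b) *The translation operator induces an isomorphism $\partial^{m-1}:H^1(X,\Omega^1_X)\to H^1(X,J_m)$. Moreover $H^1(X,Sym^2\Omega^1_X)=0$.*

This is proved in §6. For a spin variety one may take $A=K_X^{1/2}$, the twist occurring in the Witten genus. Both assertions fail for $\mathbb P^1$, which has pseudoindex $2$.

**I.4.** These results fall short of answering Yagi's questions. We do not construct the instanton-corrected algebra, and we do not prove that the Witten genus vanishes. Theorem I.1 concerns functions, whereas those questions involve the higher cohomology of the spaces of curves as well.

**I.5.** The idea that spaces of rational curves of growing degree approximate the loop space goes back to Segal [Se] in topology and to Givental [Gi] in Gromov–Witten theory. For flag varieties, strong results on the functions on such spaces come from representation theory and the geometry of Schubert varieties, see [Fa], [BF].

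For arbitrary rationally connected varieties the closest results are the following. Lempert and Szabó [LS] studied the complex geometry of their loop spaces. Beraldo [Be] proved that the stabilized spaces of based rational curves have the homotopy type of the double loop space. Theorem I.1 is a counterpart of his theorem for functions. Vanishing theorems for the intermediate cohomology of symmetric and jet differentials were known for complete intersections, where the equations are available, see [Br], [E].

We borrow three techniques. Obstructions are removed by attaching free curves, as in the work of Kollár, Miyaoka and Mori [Ko1] and of Graber, Harris and Starr [GHS]. The transport in §3 is modelled on the argument of Biswas and dos Santos [BdS] for bundles trivial on rational curves. Moving a pole around $\mathbb P^1$, as in §4, is in the spirit of the contractibility of spaces of rational maps [Ga]. The main new step is Theorem 3.1: to first order, a small bubble acts on a local function only through its tangent vector.

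## §0. Recollections and Notation

**0.1.** Throughout, $X$ is a smooth connected projective variety over $\mathbb C$ of dimension $n\ge1$, and $T$ is its tangent bundle. Functions are holomorphic. We identify algebraic and analytic cohomology of coherent sheaves on $X$. A point $w$ of a curve, regarded as a divisor, is written $[w]$.

**0.2. Jets.** In local coordinates write an arc as $x_i(t)=\sum_kx_{i,k}t^k$, and give $x_{i,k}$ the weight $k$. A section of $J_m$ is a polynomial of weight $m$ in the $x_{i,k}$, $k\ge1$, with coefficients in $\mathcal O_X$. The vector fields $d/dt$ and $t^2d/dt$ induce derivations
$$\partial x_{i,k}=(k+1)x_{i,k+1},\qquad Lx_{i,k}=(k-1)x_{i,k-1}.$$
The operator $L$ is $\mathcal O_X$-linear and kills $J_0$ and $J_1$. We have $[L,\partial]=2m$ on $J_m$. Put $I_m=J_m\cap\ker L$, so that $I_1=\Omega^1_X$ and $I_2=Sym^2\Omega_X^1$.

The Verma modules over $\mathfrak{sl}_2$ with lowest weights $m=1,2,\dots$ are irreducible and have distinct Casimir eigenvalues. Hence $\oplus_{m\geq 1}J_m$ is a direct sum of them. We get exact sequences of vector bundles
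$$0\to I_m\to J_m\xrightarrow{L}J_{m-1}\to0\qquad(m\ge2),\tag{0.2.1}$$
and $L^{m-1}\partial^{m-1}$ is a nonzero scalar on $J_1$.

A section of $I_m$ is invariant under the substitutions $t\mapsto t/(1-ct)$. Its value on a map $\mathbb P^1\to X$ is therefore a section of $K_{\mathbb P^1}^m$, independent of the projective coordinate.

**0.3. Free curves.** A map $f:\mathbb P^1\to X$ is *free* if $f^*T$ is globally generated, and *very free* if $f^*T$ is ample. We use the following standard facts [Ko1, II.3].

- The space of free maps is smooth, and $f\mapsto f(0)$ is a submersion on it.
- The tangent space to $\mathcal M_x$ at $f$ is $H^0(f^*T(-[0]))$.
- The map $j^k$ taking $f$ to its $k$-jet at $0$ is a submersion where $H^1(f^*T(-(k+1)[0]))=0$.
- Every rational curve through a very general point of $X$ is free.

We call $b$ *neutral* if it is very free and $b'(0)=0$; the word is taken from [Be]. Neutral maps form a manifold, on which $b\mapsto b(0)$ is a submersion.

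**0.4.** Let $X$ be rationally connected. We need three known results.

(a) A very free curve passes through every point $y$ [Ko1, IV.3.9]. Consequently the derivatives $b'(0)$ of the very free $b\in\mathcal M_y$ fill a nonempty open subset of $T_y$.

(b) For every $y$, the variety of very free maps in $\mathcal M_y$ has an irreducible component $W$ such that $\gamma\mapsto\gamma(\infty)$ maps $W$ onto $X$ with irreducible general fibre. This is Kollár's theorem [Ko2, Theorem 3], in the refinement of Tian and Xu recorded in the proof of [Be, Lemma 3.1.2].

(c) The classes of very free curves span $H_2(X,\mathbb Q)$, see [Be, Corollary 1.3.6].

We also use the compactness of the spaces of stable maps of bounded degree [FP].

## §1. Trees

In §§1–3 the variety $X$ is rationally connected.

**1.1.** A *tree at $x$* is a map $f:C\to X$ from a connected nodal projective curve of genus $0$, with a distinguished component, the *trunk*, identified with $\mathbb P^1$. We require that $0$ be a smooth point of $C$ and that $f(0)=x$. Stability is not required. A tree is *free* if $f$ is free on every component. A *leaf* is a component, other than the trunk, which carries only one node.

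We deform $C$ together with its contraction onto the trunk, so that nearby irreducible curves are again identified with $\mathbb P^1$. The base of the deformation is a polydisc $S$ whose coordinates include the smoothing parameters of all the nodes. We always take $S$ large enough to contain the nearby curves under discussion. Let $Def(C)$ be the germ at $f$ of the space of maps from the fibres of this family to $X$ which send $0$ to $x$.

**1.2.** Write $H^i=H^i(C,f^*T(-[0]))$. By deformation theory, $Def(C)$ is cut out by $\dim H^1$ equations in a manifold which is smooth over $S$ of relative dimension $\dim H^0$. The differential of these equations is the obstruction map $T_0S\to H^1$. The same holds if the values at further marked points are fixed, with the corresponding twist of $f^*T$.

Suppose that a node has the equation $zt=s$, and that the map on the $t$-branch is $b(t)$. Since $b(t)=b(s/z)$, a first order deformation with $ds=1$ has the polar part
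$$b'(0)/z\tag{1.2.1}$$
on the $z$-branch. If $b$ is a free leaf, then removing it does not change $H^1$, and the obstruction of $\partial/\partial s$ is, up to sign, the class of this polar part. See [GHS, §2].

For a free tree $H^1=0$. So $Def(C)$ is smooth over $S$, and it consists of free trees.

**1.3. Padding.** Let $C$ be a tree. Choose a finite set $\Sigma$ of smooth points which contains $0$ and at least one further point on every component. For a component $C_a$, let $\Sigma_a$ be the divisor of nodes and points of $\Sigma$ lying on it.

A *padding* $C^+$ is obtained by attaching free leaves, called *teeth*, at distinct smooth points outside $\Sigma$. We impose the following condition on every $C_a$: the polar parts (1.2.1) of the teeth on $C_a$ span $H^1(C_a,f^*T(-\Sigma_a))$, and they still span it after any one tooth is omitted.

Paddings exist. Indeed, by Serre duality a nonzero functional on this space is a nonzero section of $f^*\Omega^1_X\otimes K_{C_a}(\Sigma_a)$. By 0.4(a), it is nonzero on the polar part of a suitable tooth at a general point.

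If we cut $C^+$ at a node of $C$, the part containing the trunk is again a padded tree.

**1.4. Lemma.** *The germ $Def(C^+)$ is smooth, and the smoothing parameters $s_\nu$ of the nodes of $C$ are part of a coordinate system on it. Free trees are dense in $Def(C^+)$ and in each divisor $s_\nu=0$.*

*The same holds, with the new node counted among the $\nu$, after either of the following operations: attaching a free leaf at a point of $\Sigma\setminus\{0\}$; attaching $C^+$ by its point $0$ to a free curve, which becomes the trunk.*

*Proof.* The space $H^1(C^+,f^*T(-\Sigma))$ is a quotient of $\oplus_aH^1(C_a,f^*T(-\Sigma_a))$. So it is spanned by the obstructions of the teeth, even with one tooth omitted.

By 1.2, $Def(C^+)$ is smooth. Moreover the $s_\nu$, the values at the points of $\Sigma\setminus\{0\}$, and the smoothing parameter of any single tooth together define a submersion.

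Take a very general point of $Def(C^+)$ or of a divisor $s_\nu=0$. There all the teeth are smoothed, and every component passes through a very general point of $X$. The tree is therefore free. Since the non-free trees form a closed analytic subset, the first assertion follows.

The first operation does not change the obstruction space. The second replaces it by a quotient. In both cases it is still spanned by the teeth, so the new germ and its divisors $s_\nu=0$ are smooth. Each of them contains free trees, by the first assertion. $\triangle$

**1.5. Lemma.** *Let $F$ be a local function on $\mathcal M_x$. Consider a free tree, or one of the trees of 1.4. Then $F$ extends holomorphically to its deformation space.*

*Let $\nu$ be any node in the free case, and one of the nodes specified in 1.4 otherwise. On the divisor $s_\nu=0$, the value of $F$ equals its value on the part of the tree which contains the trunk after cutting at $\nu$.*

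*Proof.* The irreducible free curves form the complement of a proper analytic subset of a smooth germ. On this set $F$ is locally bounded, by (L1). So it extends by Riemann's theorem.

A general point of the divisor $s_\nu=0$ is a free tree with two components. There the second assertion is (L2), or just the continuity of $F$ if the second component is constant. It holds on the whole divisor by continuity. $\triangle$

In particular, the value of $F$ on a free tree is its value on the trunk.

## §2. Derivative Along a Bubble

**2.1.** Let $F$ be a local function on $\mathcal M_x$. Fix $f\in\mathcal M_x$, a point $w\ne0$ of $\mathbb P^1$, and a local coordinate $z$ at $w$. Put $y=f(w)$.

Let $B$ be a tree at $y$, either free or padded. Let $v(B)\in T_y$ be the derivative of its trunk at $0$. Form the tree $f\cup B$ by identifying $w$ with the point $0$ of $B$, and smooth the new node by the equation $zt=s$.

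**2.2. Lemma.** *Let $\xi\in H^0(f^*T([w]-[0]))$ have the polar part $v(B)/z$. There is a tangent vector to $Def(f\cup B)$ with $ds=1$ which induces $\xi$ on the trunk. The value $DF(\xi,B)$ of $dF$ on it does not depend on the choice of this vector, and it is holomorphic in all the data. If $B$ is free with trunk $b$, then $DF(\xi,B)=DF(\xi,b)$.*

*Proof.* The obstruction to extending $\xi$ over $B$ lies in $H^1(B,T(-[0]))$. This group vanishes if $B$ is free. If $B$ is padded, the obstruction can be cancelled by smoothing the teeth to first order.

Two choices differ by a vector with $ds=0$ which does not move the trunk. Such a vector is tangent to $Def(B)\subset Def(f\cup B)$. On $Def(B)$ the function $F$ has the constant value $F(f)$, by 1.5. This gives independence of the choice.

Thus, along $s=0$, the differential $dF$ descends through a surjection of holomorphic vector bundles, from the tangent bundle onto the bundle of admissible pairs $(ds,\xi)$. This gives holomorphy.

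If $B$ is free, we may choose the vector so that it does not smooth the nodes of $B$. The last assertion then follows from 1.5. $\triangle$

**2.3. Definition.** A *form at $y$* is a local function of weight $1$ on $\mathcal M_y$ which is invariant under the substitutions $b(t)\mapsto b(t/(1-ct))$. A form is *linear* if it equals $\alpha(b'(0))$ for some $\alpha\in T_y^*$.

Since $f$ is free, we can choose a linear map $v\mapsto\xi_v$ from $T_y$ to $H^0(f^*T([w]-[0]))$ such that $\xi_v$ has the polar part $v/z$.

**2.4. Lemma.** *The function $a(b)=DF(\xi_{b'(0)},b)$ is a form at $y$.*

*Proof.* A projective change of the coordinate $t$ which fixes $0$ does not change the tree $f\cup b$. It multiplies $ds$ by the derivative of the change at $0$. This gives the weight and the invariance. Condition (L2) follows from the last two assertions of 2.2.

To prove (L1), let the $b_\nu$ have bounded degree and converge uniformly near $0$. After passing to a subsequence, their graphs converge to a tree $B$ at $y$. Choose a padding $B^+$.

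The teeth are free, so they move with their points of attachment. Attaching them to $b_\nu$, we get free trees $b_\nu^+$ converging to $B^+$. By 2.2,
$$a(b_\nu)=DF(\xi_{v(b_\nu^+)},b_\nu^+)\longrightarrow DF(\xi_{v(B)},B^+).$$
So every subsequence of $a(b_\nu)$ has a convergent subsequence, and the sequence is bounded. $\triangle$

**2.5. Lemma.** *A form $a$ which vanishes on all neutral curves is linear.*

*Proof.* Let $b_1,\dots,b_k\in\mathcal M_y$, and suppose that $\sum c_ib_i'(0)=0$. We must show that $\sum c_ia(b_i)=0$. By adding curves with $c_i=0$, we may assume that the $b_i'(0)$ span $T_y$, even after any one of them is omitted.

Attach the $b_i$ to the constant trunk at distinct points $w_i\neq0$, using the coordinates $z_i=1/t-1/w_i$. On the deformation space of this free tree consider $a$ and the derivative $v$ at $0$. Both vanish where all the $s_i$ vanish.

If only the $i$-th node is smoothed, we may take the trunk to be $b_i(s_it/(1-t/w_i))$. Then $a=s_ia(b_i)$ and $v=s_ib_i'(0)$. Hence at the origin
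$$da=\sum a(b_i)\,ds_i,\qquad dv=\sum b_i'(0)\,ds_i.$$

So $v$ is a submersion, and no $s_i$ vanishes identically on the smooth germ $\{v=0\}$. A general point of this germ is an irreducible free curve $g$ with $g'(0)=0$. As $v$ is a submersion there, $g^*T(-[0])$ is generated by its sections at $0$. Thus $g$ is very free, hence neutral.

It follows that $a$ vanishes on $\{v=0\}$. So $da$ vanishes on $\ker dv$, which is the assertion. $\triangle$

## §3. Transport

**3.1. Theorem.** *Every form is linear.*

The proof occupies 3.2–3.5. We carry a form along rational curves to all points of $X$, and then show that the resulting global object is zero.

**3.2.** Let $a$ be a form at $y$. Take $\gamma\in\mathcal M_y$ and a neutral curve $b$ with $b(0)=\gamma(\infty)$. Apply 2.2 to the local function $a$, with trunk $\gamma$, $w=\infty$ and $z=1/t$. Since $b'(0)=0$, we may take $\xi=0$. Put
$$\sigma(\gamma,b)=Da(0,b).$$
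Replacing $\gamma(t)$ by $\gamma(\mu t)$ multiplies both $a$ and the smoothing parameter by $\mu$. So $\sigma$ depends only on $b$ and on the curve $\gamma$ with its two marked points $0$ and $\infty$.

Now let $\Gamma$ be a tree at $y$ with a second marked point $q$ lying over $\infty$. Assume that $\Gamma$ is free, or that it is padded with $q\in\Sigma$. Let $b$ be a neutral curve at $\Gamma(q)$. Let $P$ be the germ of the space of pairs $(\Gamma',b')$, where $\Gamma'$ is a deformation of $\Gamma$ and $b'$ is a neutral deformation of $b$ with $b'(0)=\Gamma'(q)$. In this definition and in 3.3 the prime denotes a deformation. The germ $P$ is smooth over $Def(\Gamma)$, by 0.3.

**3.3. Lemma.** *The function $\sigma$ extends holomorphically to $P$. If $\Gamma'$ is free and $q$ lies on its trunk $\gamma$, then $\sigma(\Gamma',b')=\sigma(\gamma,b')$.*

*Proof.* Let $C_0,\dots,C_k$ be the chain of components of $\Gamma$ leading from $0$ to $q$. Contracting the family onto $C_i$ gives a coordinate $t_i$, which we normalize to send $0$ to $0$ and $q$ to $\infty$. Then $t_0=t$ and $t_i=u_it_{i-1}$, where $u_i$ is the smoothing parameter of the $i$-th node of the chain.

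Attach $b'$ at $q$, and smooth the new node by setting the coordinate of $b'$ equal to $st_k$. The curve $b'$ is free and has zero derivative at the node. So there is a tangent vector with $ds=1$ which does not deform $\Gamma'$ at all.

Let $G(\Gamma',b')$ be the value of $da$ on this vector. By 1.5, $a$ does not depend on the leaf $b'$ when $s=0$. Hence $G$ is a well defined holomorphic function on $P$. If $\Gamma'$ is irreducible, then $st_k=su_1\cdots u_k\,t$, and therefore
$$G=u_1\cdots u_k\cdot\sigma.$$

Where $u_i=0$, the function $a$ depends only on the part of the tree before the $i$-th node, again by 1.5. Our tangent vector does not move that part. So $G$ vanishes on the divisor $u_i=0$.

The $u_i$ are part of a coordinate system on $P$. Thus $G$ is divisible by their product, and $\sigma$ is holomorphic. The last assertion follows from 1.5, since the tangent vector smooths no node of $\Gamma'$. $\triangle$

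**3.4. Lemma.** *Let $W\subset\mathcal M_y$ be as in* 0.4(b). *For $\gamma\in W$, the number $\sigma(\gamma,b)$ depends only on $b$.*

*Proof.* Fix $b$, and let $W_b$ be the set of $\gamma\in W$ with $\gamma(\infty)=b(0)$. We claim that $\sigma(\cdot,b)$ is bounded on $W_b$.

Any sequence $\gamma_\nu$ in $W_b$ has a subsequence which converges as stable maps with two marked points. After rescaling, which does not affect $\sigma$, it converges to a tree $\Gamma$ with a marked point $q$ over $\infty$. Pad $\Gamma$, and attach the corresponding teeth to the $\gamma_\nu$. By 3.3 the numbers $\sigma(\gamma_\nu,b)$ converge. This proves the claim.

A bounded holomorphic function on a connected quasi-projective manifold is constant. So the lemma holds when $b(0)$ is general.

Now let $b$ be arbitrary, and let $\gamma_1,\gamma_2\in W_b$. The evaluation maps of all three curves are submersions. So we can move their common point to a general one, and conclude by continuity. $\triangle$

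We write $\sigma(b)$ for this number.

**3.5.** *Proof of Theorem 3.1.* Cover $X$ by small open sets $U_\alpha$. Over each of them choose a holomorphic section $y'\mapsto\gamma_\alpha(y')$ of the submersion $W\to X$. Choose also linear maps $v\mapsto\xi_v$ as in 2.3, for the curves $\gamma_\alpha(y')$ and the point $\infty$, depending holomorphically on $y'$.

By 2.4 we obtain a holomorphic function $a_\alpha$ on the free curves $b$ with $b(0)\in U_\alpha$. Its restriction to each $\mathcal M_{y'}$ is a form. On neutral curves it equals $\sigma(b)$, which is independent of $\alpha$. By 2.5,
$$a_\alpha(b)-a_\beta(b)=c_{\alpha\beta}(b'(0))$$
for holomorphic one-forms $c_{\alpha\beta}$ on $U_\alpha\cap U_\beta$. They define a class $c\in H^1(X,\Omega^1_X)$.

Let $b$ be a free curve and $p\in b^{-1}(U_\alpha)$. Choose a projective coordinate $t$ centred at $p$, evaluate $a_\alpha$ on $b$ in this coordinate, and multiply by $dt$. By the definition of a form, the result does not depend on $t$. We get holomorphic one-forms on the sets $b^{-1}(U_\alpha)$, whose differences are the $b^*c_{\alpha\beta}$.

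So $c$ has degree zero on every free curve. By 0.4(c), $c=0$. Write $c_{\alpha\beta}=\omega_\alpha-\omega_\beta$.

On each free curve the one-forms given by $a_\alpha-\omega_\alpha$ now glue to a holomorphic one-form on $\mathbb P^1$, which must vanish. Hence $a_\alpha(b)=\omega_\alpha(b'(0))$. In particular $\sigma(b)=0$ for every neutral curve $b$ in $X$.

It remains to return to $a$. Let $b$ be a neutral curve at $y$. Choose $\gamma\in W$ and put $\gamma_\lambda(t)=\gamma(\lambda t/(1+t))$. These curves lie in $W$. As $\lambda\to0$ they converge to the constant trunk with the leaf $\gamma$ attached at $t=-1$. Deform $b$ to neutral curves $b_\lambda$ at the points $\gamma_\lambda(\infty)$. By 3.3,
$$0=\lim_{\lambda\to0}\sigma(\gamma_\lambda,b_\lambda)=\sigma(\mathrm{const},b)=\frac{d}{ds}\Big|_{s=0}a(b(st))=a(b).$$
By 2.5, the form $a$ is linear. $\triangle$

## §4. Local Functions Are Jet Differentials

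**4.1.** Let $X$ be rationally connected, let $F$ be a local function of weight $m\geq0$ on $\mathcal M_x$, and let $f\in\mathcal M_x$.

By 2.4 and 3.1, the number $DF(\xi,b)$ depends only on $\xi$, and it does so linearly. We obtain linear functionals
$$\lambda_w:H^0(f^*T([w]-[0]))\to\mathbb C,\qquad w\in\mathbb P^1\setminus\{0\}.$$
They are holomorphic in $w$, and each of them restricts to $dF$ on $H^0(f^*T(-[0]))$.

**4.2. Lemma.** *The differential $dF$ vanishes on $H^0(f^*T(-(m+1)[0]))$.*

*Proof.* Fix $\eta\in H^0(f^*T(-m[0]))$. For $w\in\mathbb C^*$ put
$$\xi_w=\frac{t}{t-w}\,\eta,\qquad \psi(w)=\lambda_w(\xi_w).$$
The function $\psi$ is holomorphic on $\mathbb C^*$, and $w\psi(w)\to-\lambda_\infty(t\eta)$ as $w\to\infty$. We claim that $\psi$ is bounded near $w=0$.

Choose $b_1,\dots,b_n\in\mathcal M_x$ whose derivatives at $0$ form a basis of $T_x$. For each $i$, consider the free tree with a constant trunk, with coordinate $\tau$, which carries $b_i$ at $\tau=1$ and $f$ at $\tau=\infty$. Smooth the second node by $t=w\tau$, and let $s$ be the parameter of the first.

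For $s=0$ and small $w\neq0$, we obtain the curve $f(w\tau)$ with a leaf $b_{i,w}$ at $\tau=1$, where $b_{i,w}$ is a deformation of $b_i$. Choose a holomorphic vector field with $ds=1$ and $dw=0$ on the deformation space. Along this family it induces sections $\zeta_{i,w}\in H^0(f^*T([w]-[0]))$. As $w\to0$ they have three properties.

(i) The polar part of $\zeta_{i,w}$ is $b_{i,w}'(0)/(\tau-1)=w\,b'_{i,w}(0)/(t-w)$.

(ii) The section $\zeta_{i,w}$ stays bounded on the circle $|t|=1$, because the vector field is holomorphic at $w=0$.

(iii) We have $\lambda_w(\zeta_{i,w})=O(w^{-m})$. Indeed, the derivative of $F$ along the vector field is bounded, and by homogeneity it equals $w^m\lambda_w(\zeta_{i,w})$.

The residue of $\xi_w$ is $w\eta(w)=O(w^{m+1})$. By (i),
$$\xi_w=\sum_ic_i(w)\zeta_{i,w}+\rho_w,\qquad c_i(w)=O(w^m),\quad\rho_w\in H^0(f^*T(-[0])).$$
By (ii), the $\rho_w$ are bounded in this fixed finite dimensional space. By (iii),
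$$\psi(w)=\sum_ic_i(w)\lambda_w(\zeta_{i,w})+dF(\rho_w)$$
is bounded, as claimed.

So $\psi$ is entire and vanishes at infinity. Hence $\psi=0$, and $\lambda_\infty(t\eta)=0$. Every section of $f^*T(-(m+1)[0])$ has the form $t\eta$, and on such a section $\lambda_\infty$ equals $dF$. $\triangle$

**4.3.** *Proof of Theorem I.1.* Choose a very free $h\in\mathcal M_x$, and put
$$g_\varepsilon(t)=h\big((\varepsilon^2t(1-t))^{m+1}\big).$$
Then $g_\varepsilon(0)=g_\varepsilon(1)=x$. The $m$-jet of $g_1$ at $0$ is the constant jet, and $j^m$ is a submersion at $g_1$. So a jet differential of weight $m$ is determined by its values on $\mathcal M_x$.

Let $F$ be local of weight $m$. By 4.2, near $g_1$ we have $F=\phi\circ j^m$, where $\phi$ is holomorphic near the constant jet. The function $\phi$ is homogeneous of weight $m$ in variables of positive weight. So it is a polynomial, and $\phi\in J_{m,x}$. Subtracting it from $F$, we may assume that $F=0$ near $g_1$. We must prove that $F=0$.

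Let $f\in\mathcal M_x$, and attach $f$ to $g_\varepsilon$ at $t=1$. We get free trees $C_\varepsilon$. In the coordinate $t'=\varepsilon t$ we have $\varepsilon^2t(1-t)=t'(\varepsilon-t')$. So the family extends to $\varepsilon=0$. The tree $C_0$ is free: it has a constant trunk, the leaf $f$ at $t=1$, and a multiple cover of $h$ at $t=\infty$.

The map $j^m$ is a submersion on $Def(C_1)$. By 4.2 and continuity, $F$ factors through it there. The trees which keep the node already realize all nearby jets, and $F$ vanishes on them by 1.5. So $F=0$ on $Def(C_1)$. By analytic continuation in $\varepsilon$, also $F=0$ on $Def(C_0)$.

Smooth the node of $C_0$ at $t=1$ only. By 1.5, $F(f(st/(1-t)))=0$ for small $s$, hence for all $s$. As $f$ runs through $\mathcal M_x$, so does $f(t/(1-t))$. Thus $F=0$.

For the converse, suppose that $X$ is not rationally connected. All rational curves through a very general point $x$ then lie in a fibre of the maximal rationally connected fibration [Ko1, IV.5]. A nonzero covector conormal to this fibre is an element of $J_{1,x}$ which vanishes on $\mathcal M_x$. $\triangle$

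## §5. Fano Varieties

In §§5 and 6, $X$ is a Fano variety of pseudoindex at least $3$. It is rationally connected [Ko1, V.2.13]. The point $x$ is very general, so that all rational curves through it are free.

**5.1.** Embed $X$ in $\mathbb P^N$ with $x=(1:0:\dots:0)$. A map $f\in\mathcal M_x$ of degree $d$ is given by a unique vector of coprime polynomials
$$p(t)=(1,0,\dots,0)+p_1t+\dots+p_dt^d,\qquad p_d\neq0\ \text{ if } d>0.$$
This embeds each component $M$ of $\mathcal M_x$ in an affine space. Let $Z_M$ be its closure. We have $\dim M=-K_X\cdot f$.

**5.2. Lemma.** *The complement of $M$ in $Z_M$ has codimension at least $2$. Every holomorphic function on $\mathcal M_x$ satisfies* (L1). *Every such function of negative weight is zero.*

*Proof.* A point of $Z_M\setminus M$ is the limit of a sequence whose graphs converge to a tree with trunk $g$ and with bubbles over $k\geq 1$ points $w_1,\dots,w_k\neq0$. The limit polynomial is that of $g$, multiplied by $\prod(1-t/w_i)^{d_i}$, where $d_i$ is the degree of the bubble over $w_i$.

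Each bubble has anticanonical degree at least $3$, and $g$ is free. So these points depend on at most
$$-K_X\cdot g+k\le\dim M-2k$$
parameters. This proves the first assertion.

A holomorphic function on the manifold $M$ therefore extends to the normalization of $Z_M$. In particular it is bounded on bounded sets of polynomials.

Let maps $f_\nu\in M$ converge uniformly near $0$. We check that their polynomials are bounded. On a fixed disc about $0$, the $f_\nu$ stay in a bounded part of the affine chart at $x$. Since the coordinates are coprime, the first coordinate polynomial has no zeros on this disc. It has value $1$ at $0$ and bounded degree, so its coefficients are bounded. The other coordinates are then bounded on the disc, and so are their coefficients. There are finitely many components in each degree, so (L1) follows.

Finally, apply (L1) to $f(\mu t)$ with $\mu\to0$. It shows that a function of negative weight vanishes. $\triangle$

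**5.3.** Theorem I.2 follows from 5.2 and Theorem I.1. $\triangle$

## §6. First Cohomology of the Jet Algebra

**6.1. Theorem.** *We have $H^1(X,A\otimes I_m)=0$ in each of the following cases: $A^{-1}$ is ample and $m\ge1$; or $A=\mathcal O_X$ and $m\ge2$.*

The proof is given in 6.2–6.5. Represent a class by a Čech cocycle $\eta_{\alpha\beta}$ on a Zariski open covering $\{U_\alpha\}$. By 0.2, a map $f:\mathbb P^1\to X$ turns it into a cocycle $\eta(f)$ with values in the line bundle
$$N_f=f^*A\otimes K_{\mathbb P^1}^m.$$

**6.2. Lemma.** *If $f$ is free, then $\eta(f)$ is a coboundary.*

*Proof.* For constant $f$ the cocycle is zero. Otherwise put $e=-\deg f^*A$. The space $H^1(N_f)$ is dual to the space of sections of $N_f^{-1}\otimes K_{\mathbb P^1}$, a line bundle of degree $D=e+2m-2>0$.

Let $x$ be very general, and trivialize the fibre of $A$ at $x$. For $f$ in a component $M$ of $\mathcal M_x$, let $\epsilon_f$ be the unique section of $N_f^{-1}\otimes K_{\mathbb P^1}$ with leading term $t^D(dt)^{1-m}$ at $0$. The Serre pairing $\langle\eta(f),\epsilon_f\rangle$ is a holomorphic function on $M$. Its weight is
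$$-(D+1-m)=1-m-e<0.$$
By 5.2 it vanishes.

Now let $f$ be any nonconstant free map and $p$ any point of $\mathbb P^1$. We can deform $f$ so that $f(p)$ becomes very general. By continuity, $\eta(f)$ pairs to zero with the section which vanishes to order $D$ at $p$. As $p$ varies, these sections span $H^0(\mathcal O(D))$. $\triangle$

**6.3.** Since $N_f$ has negative degree, there is a unique cochain $\tau_\alpha(f)$, with values in $N_f$ over $f^{-1}(U_\alpha)$, such that
$$\tau_\alpha(f)-\tau_\beta(f)=\eta_{\alpha\beta}(f).$$
It depends holomorphically on the free map $f$. For $f(0)\in U_\alpha$, write its value at $t=0$ as $F_\alpha(f)\,(dt)^m$.

Then $F_\alpha$ is a holomorphic function of weight $m$ with values in the fibre of $A$ at $f(0)$. It is invariant under $t\mapsto t/(1-ct)$, and
$$F_\alpha-F_\beta=\eta_{\alpha\beta}.\tag{6.3.1}$$

**6.4. Lemma.** *For very general $x\in U_\alpha$, the restriction of $F_\alpha$ to $\mathcal M_x$ belongs to the fibre of $A\otimes J_m$ at $x$.*

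*Proof.* By Theorem I.2 it suffices to check (L2). Let $f\cup b$ be a free tree with one node $w$. Let $\pi:\mathcal C\to V$ be the universal curve over a polydisc $V$ representing its deformation space. Let $\mathcal N$ be the tensor product of $\omega_\pi^m$ and the pullback of $A$.

Away from the nodes, $\eta$ defines a cocycle with values in $\mathcal N$. The space $\mathcal C$ is smooth and the nodes have codimension $2$ in it. So the cocycle extends over the nodes.

The bundle $\mathcal N$ has negative degree on every component of every fibre. Hence $\pi_*\mathcal N=0$, and $R^1\pi_*\mathcal N$ is locally free. By 6.2, the section of $R^1\pi_*\mathcal N$ defined by our cocycle vanishes on a dense set, so it is zero. The cocycle is therefore the coboundary of a cochain $\tilde\tau_\alpha$ on $\mathcal C$.

On the smooth fibres $\tilde\tau_\alpha=\tau_\alpha$, by uniqueness. On the trunk of the central fibre, the differences $\tilde\tau_\alpha-\tau_\alpha(f)$ glue to a section of $N_f(m[w])$. This bundle has degree at most $-m$, so the section is zero. Evaluating at $t=0$ gives (L2). $\triangle$

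**6.5.** *Proof of Theorem 6.1.* Let $x_0\in U_\alpha$, and let $r$ be the rank of $J_m$. By Theorem I.1 there are $f_1,\dots,f_r\in\mathcal M_{x_0}$ such that evaluation on them identifies $J_{m,x_0}$ with $\mathbb C^r$. Move these curves holomorphically with the base point.

Interpolation then gives a holomorphic section $\phi$ of $A\otimes J_m$ near $x_0$ which agrees with $F_\alpha$ on the $r$ moving curves. By 6.4, it agrees with $F_\alpha$ on all of $\mathcal M_x$ for very general $x$ near $x_0$. By continuity it does so for all $x$ near $x_0$.

These local sections are unique, so they glue to a holomorphic section $\phi_\alpha$ over $U_\alpha$. The invariance of $F_\alpha$ shows that $\phi_\alpha$ lies in $A\otimes I_m$. By (6.3.1), $\phi_\alpha-\phi_\beta=\eta_{\alpha\beta}$. $\triangle$

**6.6.** *Proof of Theorem I.3.* Part (a) follows from 6.1 and (0.2.1) by induction on $m$.

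For $A=\mathcal O_X$, the same sequences show that $L^{m-1}:H^1(X,J_m)\to H^1(X,\Omega^1_X)$ is injective. By 0.2, $L^{m-1}\partial^{m-1}$ is a nonzero scalar. So both maps are isomorphisms. The last assertion of (b) is the case $m=2$ of 6.1. $\triangle$
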